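# A Short Proof of the Classification of Complete Sets of Point and Interval Relations over Linear Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Up to inverses, there are fourteen basic relations among the points and the intervals of a linear order. Conradie, Durhan, and Sciavicco determined the minimal sets of these relations that first-order define all the others, and the maximal sets that do not, over all linear orders and over discrete ones. They did the same for interval relations alone and for mixed relations alone. We give a short, self-contained proof of their theorem. The positive half reduces to recognizing when two intervals share an endpoint, and the negative half uses permutations over three fixed orders. All the lists follow by hand from two explicit conditions on a set of relations.

## 1. Introduction

A first-order language for time may speak of instants, of periods, or of both. Its natural primitives are Allen's relations between intervals [1], the order and equality between points, and the five positions that a point can occupy with respect to an interval. These primitives are highly redundant, and one would like to know which selections of them are *complete*, that is, suffice to define the rest.

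Conradie, Durhan, and Sciavicco answered this question in the main theorem of [7, Section 5]. Over all linear orders, and equally over the weakly discrete ones, there are 31 minimally complete and 7 maximally incomplete sets. The corresponding numbers are 8 and 3 for interval relations, and 5 and 3 for mixed relations. We reprove this theorem in full, including the exhaustiveness of the lists. As in [7], equality is not built into the logic, and the orders may have endpoints.

**Previous Work and Motivations.** First-order theories of intervals go back to van Benthem [3] and to Allen and Hayes [2]. The latter defined Allen's relations from *meets* and recovered points as the places where intervals meet. Interpreting intervals by their endpoints is also a standard tool in constraint satisfaction [4]. The classification in [7] extends those in [5, 6], and is continued for dense and for unbounded orders in [8].

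The proof in [7], the only one of the full theorem that we know, treats one target relation at a time. It consists of thirteen definability lemmas, three undefinability lemmas (the last of which handles eighteen sets), and a procedure that closes every set of relations under the rules obtained. This also produces tables for the individual relations, which we neither use nor reprove.

Several of our ingredients come from [7]. Its treatment of the pair {*starts*, *before*} defines "same left endpoint" and "same right endpoint", and combines them as in the first line of our Lemma 3.2. We make that step the centre of the whole proof. We also take from [7] the use of symmetry, the finite counterexamples, the idea of shifting points while fixing intervals, and, up to small changes, the formulas of Lemma 3.1 and the equivalences (2), (4), and (6). All of them are verified below.

The simplification has four sources:

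1. Two explicit conditions replace the search through all sets of relations.
2. One formula, (1), handles *starts* together with any of *overlaps*, *during*, and the interior-point relation. In [7] these cases need three unrelated formulas, the first of which takes six lines and is checked by excluding Allen's relations one by one.
3. All remaining work on points is done by a single chain of four equivalences.
4. Moving only the intervals that begin at one point replaces the rescaling constructions over $\mathbb Z\times\mathbb Q$.

**Structure of the paper.** Section 2 fixes the notation and introduces the two conditions. Section 3 shows that they are sufficient for completeness, and Section 4 that they are necessary. Section 5 reads off the classification.

## 2. Basics

### 2.1. Syntax and semantics

An *interval* of a linear order is a pair $I=[I^-,I^+]$ of points with $I^-<I^+$. Each linear order gives a two-sorted structure, consisting of its points $x,y,\dots$ and all its intervals $I,J,K,\dots$. The relations involving intervals are shown in Tab. 1.

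| Interval-interval | Meaning | Name in [7] | Mixed | Meaning |
|---|---|---|---|---|
| $I\,\mathsf m\,J$ (*meets*) | $I^+=J^-$ | $34_{ii}$ | $I\,\mathbf 0\,x$ | $x<I^-$ |
| $I\,\mathsf b\,J$ (*before*) | $I^+<J^-$ | $44_{ii}$ | $I\,\mathbf 1\,x$ | $x=I^-$ |
| $I\,\mathsf s\,J$ (*starts*) | $I^-=J^-,\ I^+<J^+$ | $14_{ii}$ | $I\,\mathbf 2\,x$ | $I^-<x<I^+$ |
| $I\,\mathsf f\,J$ (*finishes*) | $J^-<I^-,\ I^+=J^+$ | $03_{ii}$ | $I\,\mathbf 3\,x$ | $x=I^+$ |
| $I\,\mathsf d\,J$ (*during*) | $J^-<I^-,\ I^+<J^+$ | $04_{ii}$ | $I\,\mathbf 4\,x$ | $I^+<x$ |
| $I\,\mathsf o\,J$ (*overlaps*) | $I^-<J^-<I^+<J^+$ | $24_{ii}$ | | |
| $I=_iJ$ | $I=J$ | $=_i$ | | |

*Table 1. The basic relations. The mixed relation $\mathbf k$ is written $k_{ip}$ in [7].*

Let $\mathfrak I^+$ be the set of the seven interval-interval relations and $\mathfrak M^+$ the set of the five mixed ones. Put $\mathfrak R^+=\mathfrak I^+\cup\mathfrak M^+\cup\{<,=_p\}$, where $=_p$ is equality of points. We also use two auxiliary relations:
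$$I\,\lambda\,J\iff I^-=J^-,\qquad\qquad I\,\rho\,J\iff I^+=J^+ .$$

The class of all linear orders is $\mathsf{Lin}$. Its subclass $\mathsf{Dis}$ consists of the *weakly discrete* orders, in which every non-greatest point has an immediate successor and every non-least point an immediate predecessor.

### 2.2. (Un)definability and automorphisms

**Definition 2.1.** A set $S$ of relations *defines* $r$ over a class $\mathrm C$ if some first-order formula, using only symbols from $S$, is equivalent to $r$ over every order in $\mathrm C$. In particular, an equality may be used only if it belongs to $S$.

For $\mathfrak U\in\{\mathfrak R^+,\mathfrak I^+,\mathfrak M^+\}$, the set $S$ is *$\mathfrak U$-complete* if it defines every member of $\mathfrak U$, and *$\mathfrak U$-incomplete* otherwise. An $\mathsf{mcs}(\mathfrak U)$ is a minimal $\mathfrak U$-complete subset of $\mathfrak U$. An $\mathsf{MIS}(\mathfrak U)$ is a maximal $\mathfrak U$-incomplete subset of $\mathfrak U$.

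Definitions compose by substitution. A definition over $\mathsf{Lin}$ is also one over $\mathsf{Dis}$, so we prove positive results over $\mathsf{Lin}$ and negative ones over $\mathsf{Dis}$.

An *$S$-automorphism* consists of a permutation of the points and a permutation of the intervals which together preserve each relation in $S$ and its negation. By induction on formulas, it preserves every relation that $S$ defines. Hence $S$ cannot define a relation that some $S$-automorphism *breaks*, that is, fails to preserve.

Reversing the order exchanges $\mathbf 0$ with $\mathbf 4$, $\mathbf 1$ with $\mathbf 3$, $\mathsf s$ with $\mathsf f$, and $\lambda$ with $\rho$. It takes every other relation to itself or its inverse. Both classes are closed under reversal, so each (un)definability result has a *symmetric* counterpart.

### 2.3. Strategy

Partition $\mathfrak R^+$ into $\{\mathsf m\}$, $\{\mathbf 2\}$, and
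$$L=\{\mathbf 0,\mathbf 1,\mathsf s\},\qquad R=\{\mathbf 3,\mathbf 4,\mathsf f\},\qquad N=\{\mathsf o,\mathsf d,\mathsf b\},\qquad E=\{=_i,=_p,<\}.$$
For $S\subseteq\mathfrak R^+$ we consider two conditions, both invariant under symmetry.

> **(A)** $S$ contains $\mathsf m$, or intersects at least two of $L$, $R$, $\{\mathbf 2\}$, or intersects both $\{\mathsf s,\mathsf f\}$ and $N$.
>
> **(B)** $S$ contains $\mathbf 1$ or $\mathbf 3$, or contains $<$ together with one of $\mathbf 0,\mathbf 2,\mathbf 4$.

Condition (A) will let us compare the endpoints of intervals, and (B) will then let us identify those endpoints with objects of the point sort.

## 3. Completeness Results in the Class $\mathsf{Lin}$

### 3.1. Definability of $\mathfrak I^+$

**Lemma 3.1.** *Each of $\mathbf 0,\mathbf 1,\mathsf m,\mathsf s$ defines $\lambda$. Symmetrically, each of $\mathbf 4,\mathbf 3,\mathsf m,\mathsf f$ defines $\rho$.*

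*Proof.* Write $I\sim J$ for $I\,\mathsf s\,J\vee J\,\mathsf s\,I$. This says that $I$ and $J$ are distinct and have the same left endpoint. The definitions are
$$
I\,\lambda\,J\ \leftrightarrow\
\begin{cases}
\forall x\,(I\,r\,x\leftrightarrow J\,r\,x) & (r=\mathbf 0\text{ or }r=\mathbf 1),\\
\forall K\,(K\,\mathsf m\,I\leftrightarrow K\,\mathsf m\,J),\\
I\sim J\ \vee\ \forall K\,(K\sim I\leftrightarrow K\sim J).
\end{cases}
$$
If $I^-=J^-$, all three formulas hold, the last because $I\sim J$ or $I=J$. Otherwise we may assume $I^-<J^-$. The first formula then fails at $x=I^-$, and the second at $K=[I^-,J^-]$. For the third, $I\not\sim J$, and at least one of $[I^-,J^-]$ and $[I^-,J^+]$ differs from $I$. That interval $K$ satisfies $K\sim I$ and $K\not\sim J$. ∎

In particular, $\mathsf s$ defines $I=_iJ$, as $I\,\lambda\,J\wedge I\not\sim J$.

**Lemma 3.2.** *The set $\{\lambda,\rho\}$ is $\mathfrak I^+$-complete.*

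*Proof.* Every member of $\mathfrak I^+$ is a Boolean combination of strict comparisons between endpoints. These are expressed by
$$
\begin{aligned}
I^-<J^+&\ \leftrightarrow\ \exists K\,(K\,\lambda\,I\ \wedge\ K\,\rho\,J),\\
I^-<J^-&\ \leftrightarrow\ \exists K\,(K\,\lambda\,I\ \wedge\ K^+\le J^-),\\
I^+<J^+&\ \leftrightarrow\ \exists K\,(I^+\le K^-\ \wedge\ K\,\rho\,J),\\
I^+<J^-&\ \leftrightarrow\ \exists K\,(I^+\le K^-\ \wedge\ K^+\le J^-),
\end{aligned}
$$
where each weak inequality is the negation of an instance of the first line. In every line the right side implies the left because $K^-<K^+$. Conversely, if the left side reads $u<v$, then $K=[u,v]$ is a witness. ∎

Call $I$ *extendable* if it satisfies $e(I):=\exists K\,(I\,\mathsf s\,K)$, that is, if $I^+$ is not the greatest point. The next lemma rests on the following observation: the right endpoint of an extendable interval is the only point that is interior to all its extensions to the right, but not to the interval itself.

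**Lemma 3.3.** *For each $r\in\{\mathbf 2,\mathsf d,\mathsf o,\mathsf b\}$, the set $\{\mathsf s,r\}$ defines $\rho$.*

*Proof.* It suffices to find a formula $\psi(I,J)$ that agrees with $\rho$ on extendable intervals, since then
$$I\,\rho\,J\ \leftrightarrow\ \big(\neg e(I)\wedge\neg e(J)\big)\vee\big(e(I)\wedge e(J)\wedge\psi(I,J)\big).$$
So let $I$ and $J$ be extendable.

For $r=\mathsf b$, let $\psi$ be $\forall K\,(I\,\mathsf b\,K\leftrightarrow J\,\mathsf b\,K)$. This holds if $I^+=J^+$. If, say, $I^+<J^+$, it fails at any $K$ beginning at $J^+$, and such a $K$ exists because $J$ is extendable.

In the other three cases, let $t(I,z)$ be the atomic formula in Tab. 2, and put
$$t^*(I,z):=\neg t(I,z)\ \wedge\ \forall K\,\big(I\,\mathsf s\,K\to t(K,z)\big).\tag{1}$$

| $r$ | Sort of $z$ | $t(I,z)$ | $\theta$ | Meaning of $t^*(I,z)$ |
|---|---|---|---|---|
| $\mathbf 2$ | point | $I\,\mathbf 2\,z$ | $I^-<z$ | $z=I^+$ |
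| $\mathsf d$ | interval | $z\,\mathsf d\,I$ | $I^-<z^-$ | $z\,\mathsf f\,I$ |
| $\mathsf o$ | interval | $z\,\mathsf o\,I$ | $z^-<I^-<z^+$ | $I\,\mathsf f\,z$ |

*Table 2. The three instances of (1), for extendable $I$.*

Write $z^+=z$ when $z$ is a point. In each row, $t(I,z)$ says "$\theta$ and $z^+<I^+$", where $\theta$ does not involve $I^+$. As $I$ is extendable, the second conjunct of (1) says that $\theta$ holds and that $z^+<y$ for every $y>I^+$. Equivalently, $\theta$ holds and $z^+\le I^+$. Therefore $t^*(I,z)$ says "$\theta$ and $z^+=I^+$", which is the last column of the table.

For $r=\mathbf 2$, we can now take $\psi$ to be $\exists z\,(t^*(I,z)\wedge t^*(J,z))$. For $r=\mathsf d$ and $r=\mathsf o$, we take $t^*(I,J)\vee t^*(J,I)\vee I=_iJ$, recalling that $\mathsf s$ defines $=_i$. ∎

**Lemma 3.4.** *If $S$ satisfies* (A), *then it is $\mathfrak I^+$-complete.*

*Proof.* By Lemma 3.2 we only need $\lambda$ and $\rho$. Up to symmetry there are three cases.

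- If $S$ contains $\mathsf m$, or intersects both $L$ and $R$, apply Lemma 3.1.
- If $S$ contains $\mathsf s$ and intersects $N$, apply Lemmas 3.1 and 3.3.
- If $S$ contains $\mathbf 2$ and intersects $L$, it defines $\lambda$ by Lemma 3.1. It then defines $\mathsf s$ by
$$I\,\mathsf s\,J\ \leftrightarrow\ I\,\lambda\,J\wedge\exists x\,\big(J\,\mathbf 2\,x\wedge\neg(I\,\mathbf 2\,x)\big),\tag{2}$$
since, when $I^-=J^-$, the condition on $x$ says $I^+\le x<J^+$. Lemma 3.3 now gives $\rho$. ∎

For $S\subseteq\mathfrak I^+$ these definitions use no point variables, so they also work in the one-sorted language of intervals.

### 3.2. Definability of $\mathfrak R^+$

**Lemma 3.5.** *If $S$ satisfies* (A) *and* (B), *then it is $\mathfrak R^+$-complete.*

*Proof.* By Lemma 3.4 we may use all of $\mathfrak I^+$. With $t^*$ taken from the first row of Tab. 2, we have
$$I\,\mathbf 4\,y\ \leftrightarrow\ e(I)\wedge\exists x\,(t^*(I,x)\wedge x<y),\tag{3}$$
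$$I\,\mathbf 3\,x\ \leftrightarrow\ \forall y\,(I\,\mathbf 4\,y\leftrightarrow x<y),\tag{4}$$
$$I\,\mathbf 1\,x\ \leftrightarrow\ \forall K\,(K\,\mathsf m\,I\leftrightarrow K\,\mathbf 3\,x),\tag{5}$$
$$x<y\ \leftrightarrow\ \exists K\,(K\,\mathbf 1\,x\wedge K\,\mathbf 3\,y).\tag{6}$$
Equivalence (3) follows from Tab. 2, because $I^+<y$ makes $I$ extendable. Equivalence (6) and the forward implications of (4) and (5) are immediate. If $x\ne I^+$, the right side of (4) fails at $y=\max(x,I^+)$. If $x\neq I^-$, the right side of (5) fails at the interval $K$ whose endpoints are $x$ and $I^-$.

By (B) and symmetry, we may assume that $S$ includes $\{\mathbf 2,<\}$, $\{\mathbf 4,<\}$, or $\{\mathbf 3\}$. Entering the chain at (3), (4), or (5), respectively, we obtain $\mathbf 3$, $\mathbf 1$, and $<$. The order defines $=_p$. Finally, $\mathbf 0,\mathbf 2,\mathbf 4$ are defined by comparing a point with the endpoints that $\mathbf 1$ and $\mathbf 3$ supply. ∎

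## 4. Incompleteness Results in the Classes $\mathsf{Lin}$ and $\mathsf{Dis}$

Negating the two conditions leads to seven sets:
$$
\begin{gathered}
X_1=E\cup L,\qquad X_2=E\cup R,\\
X_3=E\cup N\cup\{\mathbf 0,\mathbf 1\},\qquad X_4=E\cup N\cup\{\mathbf 3,\mathbf 4\},\qquad X_5=E\cup N\cup\{\mathbf 2\},\\
X_6=\mathfrak I^+\cup\{=_p,<\},\qquad X_7=\mathfrak I^+\cup\{=_p,\mathbf 0,\mathbf 2,\mathbf 4\}.
\end{gathered}
$$

**Lemma 4.1.** *A set that fails* (A) *is contained in one of $X_1,\dots,X_5$. A set that fails* (B) *is contained in $X_6$ or $X_7$.*

*Proof.* If $S$ fails (A), it omits $\mathsf m$ and intersects at most one of $L,R,\{\mathbf 2\}$. If it contains $\mathsf s$ or $\mathsf f$, it also avoids $N$, and so lies in $X_1$ or $X_2$. Otherwise it lies in $X_3$, $X_4$, or $X_5$.

If $S$ fails (B), it omits $\mathbf 1$ and $\mathbf 3$. It also omits either all of $\mathbf 0,\mathbf 2,\mathbf 4$ or the relation $<$, and so lies in $X_6$ or $X_7$. ∎

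**Lemma 4.2.** *Over $\mathsf{Dis}$, none of $X_1,\dots,X_5$ defines $\mathsf m$, and neither $X_6$ nor $X_7$ defines $\mathbf 1$.*

*Proof.* We give automorphisms over three weakly discrete orders. Points and intervals that are not mentioned stay fixed.

*Two points.* Here $\mathbf 0,\mathbf 2,\mathbf 4$ are empty. Exchanging the two points is therefore an $X_7$-automorphism, and it breaks $\mathbf 1$.

*Three points $u<v<w$.* The relations in $N$ require four distinct endpoints, so they are empty. Every permutation of the three intervals thus preserves $E\cup N$. Moreover:

- exchanging $[u,v]$ and $[u,w]$ preserves $\mathbf 0$ and $\mathbf 1$, since their left endpoints agree;
- exchanging $[u,w]$ and $[v,w]$ preserves $\mathbf 3$ and $\mathbf 4$, since their right endpoints agree;
- exchanging $[u,v]$ and $[v,w]$ preserves $\mathbf 2$, since neither has an interior point.

Each exchange moves the only ordered pair in $\mathsf m$, namely $([u,v],[v,w])$. This settles $X_3$, $X_4$, and $X_5$.

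*The order $W=\omega+\mathbb Z+\omega^*$.* This is a copy of the natural numbers, followed by a copy of the integers, followed by a copy of the negative integers. Let $\sigma$ be the order automorphism that adds one in the middle block and fixes the other two blocks pointwise. Let $u$ be the least point, and let $v$ lie in the middle block.

Applying $\sigma$ to the points alone is an $X_6$-automorphism. It breaks $\mathbf 1$, since $[v,\sigma v]$ stays fixed while $v$ moves.

Next, fix all points and send $[u,y]$ to $[u,\sigma y]$ for every $y>u$. This permutation keeps all left endpoints, and it keeps the order among intervals with a common left endpoint. Hence it is an $X_1$-automorphism. It breaks $\mathsf m$, because $[u,v]$ meets the fixed interval $[v,\sigma v]$ and its image $[u,\sigma v]$ does not. The case of $X_2$ is symmetric. ∎

## 5. Harvest: The Classification for $\mathsf{Lin}$ and $\mathsf{Dis}$

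**Theorem 5.1.** *Over either $\mathsf{Lin}$ or $\mathsf{Dis}$, a set $S\subseteq\mathfrak R^+$ is:*

- *$\mathfrak I^+$-complete if and only if it satisfies* (A);
- *$\mathfrak R^+$-complete if and only if it is $\mathfrak M^+$-complete, if and only if it satisfies* (A) *and* (B).

*Proof.* For $\mathfrak I^+$ and $\mathfrak R^+$, sufficiency is given by Lemmas 3.4 and 3.5, and necessity by Lemmas 4.1 and 4.2. The set $\mathfrak M^+$ itself satisfies (A) and (B), so any set that defines all of $\mathfrak M^+$ defines all of $\mathfrak R^+$. ∎

It remains to write this criterion out as the lists of [7].

| $\mathfrak U$ | $\mathsf{mcs}(\mathfrak U)$ | $\mathsf{MIS}(\mathfrak U)$ |
|---|---|---|
| $\mathfrak R^+$ | $\{\mathbf 1,\mathbf 2\}$, $\{\mathbf 1,\mathbf 3\}$, $\{\mathbf 1,\mathbf 4\}$, $\{\mathbf 1,\mathsf f\}$, $\{\mathbf 1,\mathsf m\}$, $\{\mathbf 1,\mathsf s,n\}$ | $X_1,\dots,X_7$ |
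| | $\{\mathbf 3,\mathbf 2\}$, $\{\mathbf 3,\mathbf 0\}$, $\{\mathbf 3,\mathsf s\}$, $\{\mathbf 3,\mathsf m\}$, $\{\mathbf 3,\mathsf f,n\}$ | |
| | $\{\mathbf 0,\mathbf 2,<\}$, $\{\mathbf 0,\mathbf 4,<\}$, $\{\mathbf 0,\mathsf f,<\}$, $\{\mathbf 0,\mathsf m,<\}$, $\{\mathbf 0,\mathsf s,n,<\}$ | |
| | $\{\mathbf 4,\mathbf 2,<\}$, $\{\mathbf 4,\mathsf s,<\}$, $\{\mathbf 4,\mathsf m,<\}$, $\{\mathbf 4,\mathsf f,n,<\}$ | |
| | $\{\mathbf 2,\mathsf s,<\}$, $\{\mathbf 2,\mathsf f,<\}$, $\{\mathbf 2,\mathsf m,<\}$ | |
| $\mathfrak I^+$ | $\{\mathsf m\}$, $\{\mathsf s,\mathsf f\}$, $\{\mathsf s,n\}$, $\{\mathsf f,n\}$ | $\{=_i,\mathsf s\}$, $\{=_i,\mathsf f\}$, $\{=_i,\mathsf o,\mathsf d,\mathsf b\}$ |
| $\mathfrak M^+$ | $\{\mathbf 1,\mathbf 2\}$, $\{\mathbf 1,\mathbf 3\}$, $\{\mathbf 1,\mathbf 4\}$, $\{\mathbf 3,\mathbf 2\}$, $\{\mathbf 3,\mathbf 0\}$ | $\{\mathbf 0,\mathbf 1\}$, $\{\mathbf 3,\mathbf 4\}$, $\{\mathbf 0,\mathbf 2,\mathbf 4\}$ |

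*Table 3. The classification. An entry containing $n$ stands for three sets, one for each $n\in\{\mathsf o,\mathsf d,\mathsf b\}$.*

**Theorem 5.2** (Conradie, Durhan, and Sciavicco [7])**.** *Let $\mathfrak U$ be $\mathfrak R^+$, $\mathfrak I^+$, or $\mathfrak M^+$. Over both $\mathsf{Lin}$ and $\mathsf{Dis}$, the minimally $\mathfrak U$-complete and the maximally $\mathfrak U$-incomplete subsets of $\mathfrak U$ are exactly those in Tab. 3.*

*Proof.* *Incomplete sets.* By Theorem 5.1 and Section 4, the $\mathfrak R^+$-incomplete sets, which are also the $\mathfrak M^+$-incomplete ones, are exactly the subsets of $X_1,\dots,X_7$. These seven sets are pairwise incomparable, so they are the $\mathsf{MIS}(\mathfrak R^+)$. The $\mathsf{MIS}(\mathfrak M^+)$ are the maximal sets among their intersections with $\mathfrak M^+$. Likewise, the $\mathsf{MIS}(\mathfrak I^+)$ are the maximal sets among the intersections of $X_1,\dots,X_5$ with $\mathfrak I^+$. This gives the last column.

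*Complete sets.* For $S\subseteq\mathfrak I^+$, condition (A) says precisely that $S$ includes one of the eight pairwise incomparable sets listed for $\mathfrak I^+$.

The 31 sets listed for $\mathfrak R^+$ satisfy (A) and (B), and none includes another. It therefore suffices to show that every $S$ satisfying (A) and (B) includes one of them.

- Suppose $\mathbf 1\in S$. By (A), $S$ contains one of $\mathbf 2,\mathbf 3,\mathbf 4,\mathsf f,\mathsf m$, or includes some $\{\mathsf s,n\}$. The case $\mathbf 3\in S$ is symmetric. This gives the first two rows.
- Otherwise, by (B), $S$ contains $<$ and one of $\mathbf 0,\mathbf 2,\mathbf 4$. If $\mathbf 0\in S$, then by (A) it contains one of $\mathbf 2,\mathbf 4,\mathsf f,\mathsf m$, or includes some $\{\mathsf s,n\}$. The case $\mathbf 4\in S$ is symmetric. This gives the next two rows.
- In the remaining case $S$ contains $<$, and its only mixed relation is $\mathbf 2$. By (A), it contains $\mathsf s$, $\mathsf f$, or $\mathsf m$. This gives the fifth row.

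Finally, by Theorem 5.1, the $\mathsf{mcs}(\mathfrak M^+)$ are those $\mathsf{mcs}(\mathfrak R^+)$ that lie within $\mathfrak M^+$. ∎

## 6. Conclusions

A set of relations is complete when it can recognize shared left endpoints, recognize shared right endpoints, and attach points to those endpoints. Conditions (A) and (B) say when this is possible, and every failure is witnessed over one of three orders.

The same proof gives Theorems 5.1 and 5.2 over the class of finite linear orders, a case left aside in [7]. The only additional fact needed is classical: every first-order sentence true in all finite linear orders is true in $W=\omega+\mathbb Z+\omega^*$ (see [9, Chapter 6]). After replacing interval variables by pairs of point variables, the correctness of a definition is a first-order sentence about the order. A definition valid over all finite orders is therefore valid over all three orders of Lemma 4.2, and the same automorphisms rule it out.
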